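\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

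\begin{document}

\title{Gevrey expansions at turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a formal solution of a holonomic system along a hypersurface is the asymptotic expansion of a holomorphic solution, at an arbitrary point of the hypersurface. The answer depends on the poles of the leading coefficients of the exponential factors. If there are none, every formal solution is multisummable uniformly near the point, so it is the expansion of a solution given by Laplace integrals. This requires no blowing up, and it holds for singular hypersurfaces and for nonlinear systems. For any holonomic system, the total order of the poles bounds the codimension of the space of summable solutions. A hypergeometric integral attains the bound: its Gevrey series is not the expansion of a solution on any sector at the turning point.
\end{abstract}

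\maketitle

\section{Introduction.}

Let $\cM$ be a holonomic $\cD$-module on a complex manifold $X$ and let $Y=\{f=0\}$ be a hypersurface. The irregularity of $\cM$ along $Y$ measures the difference between its formal and its convergent solutions along $Y$ \cite{Me}. For smooth $Y$ the formal solutions are Gevrey series, whose orders are governed by the slopes of $\cM$ \cite{LM}. For $A$-hypergeometric systems with generic parameters, such series are constructed in \cite{F}.

It is natural to ask whether a Gevrey solution is the asymptotic expansion of a holomorphic solution given by an integral. For hypergeometric systems this is proved by Borel summation in \cite{CFKT}, under a condition on the Gevrey index. It is proved with explicit cycles in \cite{CG} for matrices with one row. F.-J. Castro-Jim\'enez, M.-C. Fern\'andez-Fern\'andez and M. Granger \cite{CFG} obtain rapid decay cycles for non resonant parameters and a class of matrices with a single slope.

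For a general holonomic system the answer is classical at a generic point of $Y$. There the solutions behave like exponentials
\[
\exp(-c\,f^{-k}+\text{terms of lower order}),
\]
and the theory in one variable \cite{MR} applies with parameters. We call $k$ a \emph{level} and $c$, which is a multivalued function on $Y$, a \emph{Stokes value}. At the remaining points of $Y$, which we call \emph{turning points}, the Stokes values can vanish, collide, ramify or become infinite. Moreover $Y$ can be singular there, and it can meet other components of the singular locus of $\cM$.

Less is known at these points. Formal solutions lift to polysectors when the formal structure is good, see \cite{Maj,Sab}. One can reach that situation by blowing up \cite{Ke,Mo}, but the resulting solutions are defined only on small pieces of the blown-up space. Results on a whole neighbourhood concern special equations. Examples are Sibuya's theorem on resonance for second order equations \cite{Sib}, and the work of Cotti, Dubrovin and Guzzetti \cite{CDG} on linear systems of Poincar\'e rank one with a diagonal leading matrix whose eigenvalues coalesce. Expansions and summability with respect to a singular germ $f$ are introduced in \cite{MS}.

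In this paper we treat an arbitrary point $p$ of an arbitrary hypersurface. Our sectors are the sets $\{|\arg f-\theta|<\eta\}$ in a full neighbourhood of $p$. We restrict the Stokes values to a suitable curve $C\subset Y$ through $p$, and we denote by $\nu(C)$ the total order of their poles at $p$. Thus $\nu(C)=0$ if the Stokes values are bounded near $p$. We prove the following.
\begin{enumerate}
\item If $\nu(C)=0$, every formal solution at $p$ is multisummable in all directions but finitely many. Its sum is a holomorphic solution on a sector at $p$, given by Laplace integrals. This holds for nonlinear equations as well, and no integrability condition is needed (Theorem \ref{main}).
\item For every holonomic system, and for all directions but finitely many, the summable solutions are defined by the vanishing of $\nu(C)$ Stokes multipliers. Hence they have codimension at most $\nu(C)$ (Theorem \ref{count}).
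\item If each Stokes value of a holonomic system tends to $0$ or to $\infty$ along $C$, then no divergent formal solution is the expansion of a solution on a sector at $p$, however thin (Theorem \ref{nolift}).
\end{enumerate}
The first statement applies at every turning point of a flat connection with one level and a smooth polar divisor (Corollary \ref{onelevel}). It also applies to the systems of \cite{CFG}, for all parameters and at all points of $Y$. With two levels the conclusion can fail. We show this for the Gevrey series of
\[
\int_0^\infty \tau^{\alpha-1}\exp(-\tau-y\ep\,\tau^2-\ep^3\tau^3)\,d\tau
\]
at $y=\ep=0$, although the corresponding system is singular only along $\ep=0$.

Our proofs use several known ideas. The definition of multisummability and the cohomological count of Stokes multipliers come from Malgrange and Ramis \cite{MR}. Continuation by Volterra equations comes from Braaksma \cite{Br}, and the gluing of true solutions level by level from Ramis and Sibuya \cite{RS}. Estimates on a circle around a turning point, and piecewise Cauchy integrals over it, are used for singular perturbations in \cite{BFSW,FS}. The new step is to shrink the circle at each level, until the Stokes values that vanish at $p$ are smaller than the rate of exponential decay already obtained at $p$. They then cause no singularity.

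The paper is organized as follows. Section \ref{s2} contains the definitions. In Section \ref{s3} we pass from one level to the next at a generic point. In Section \ref{s4} we carry this step to $p$ and prove (1). Statements (2) and (3) are proved in Section \ref{s5}, and Section \ref{s6} deals with hypergeometric integrals.

\section{Sectors, sums and Stokes values.}\label{s2}

\subsection{Notations}
We work in a small neighbourhood of a point $p$ of a complex manifold of dimension $n\ge2$. Let $f$ be a reduced holomorphic function with $f(p)=0$. We set $Y=\{f=0\}$ and $\wh\cO=\varprojlim\cO/(f^m)$. A germ $\wh u\in\wh\cO_q$ is given by functions $g_m$, holomorphic on one neighbourhood of $q$, with $g_{m+1}\equiv g_m$ modulo $f^m$.

A \emph{sector} at $(q,\vartheta)\in Y\times\RR$ is a set
\[
\{x\in U\setminus Y:\ |\arg f(x)-\vartheta|<\eta\},
\]
where $U$ is a neighbourhood of $q$ and $0<\eta<\pi$. Powers of $f$ are computed with this determination of the argument. A holomorphic function $u$ on a sector has \emph{expansion} $\wh u$ if $u-g_m=O(|f|^m)$ for all $m$. The germs of functions having an expansion form a sheaf $\cA$ on $Y\times\RR$.

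Let $\cA^0$ be the ideal of germs with expansion zero. For $0<k<\infty$, let $\cA^k$ be the ideal of germs which are $O(\exp(-a|f|^{-k}))$ for some $a>0$. We set $\cA^\infty=0$. By Cauchy's estimates on balls of radius proportional to $|f|$, all these sheaves are $\cD$-modules.

Consider coordinates $x=(y,x_n)$ centered at $p$, with $y=(y_1,y')$. We say that they are \emph{adapted} if $f(0,x_n)$ has finite order $d_0$ and the discriminant of the Weierstrass polynomial of $f$ does not vanish identically on the $y_1$-axis. Such coordinates exist because $f$ is reduced. We then set
\[
C=Y\cap\{y'=0\},\qquad K_r=C\cap\{|y_1|=r\}.
\]
The map $\varpi=(y,f)$ is finite, and $\varpi_*\cO$ is free with basis $1,x_n,\dots,x_n^{d_0-1}$. So a holomorphic function on the inverse image of an open set has a unique expression
\begin{equation}\label{components}
u=\sum_{l<d_0}u^{(l)}(y,f)\,x_n^l .
\end{equation}
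For small $r$, the map $\varpi$ is unramified along $K_r$. Near the circle $\varpi(K_r)$, Lagrange interpolation bounds the components $u^{(l)}$ by a constant times the maximum of $|u|$ on the fiber. By the maximum principle in $y_1$, the components of a germ at $(p,\vartheta)$ therefore inherit its estimates in terms of $f$. In this way germs at $p$ become functions of one variable with values in a Banach space of bounded holomorphic functions of $y$. For the asymptotic theory of such functions we refer to \cite{Ba}. In particular, the Borel--Ritt theorem gives $\cA/\cA^0=\wh\cO$.

\subsection{Summability}
For $k>0$, a \emph{$k$-arc} is a closed interval of length $\pi/k$. The \emph{$0$-arc} is the circle $\RR/2\pi\ZZ$, and a section over it is a $2\pi$-periodic section over $\RR$.

We shall use the Ramis--Sibuya theorem \cite{Ba}. It concerns bounded holomorphic functions of one variable $\ep$, on sectors covering a punctured disc, whose differences are $O(\exp(-a|\ep|^{-k}))$. It states that they have a common Gevrey expansion and that, if this expansion is zero, they are themselves exponentially small of order $k$.

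\begin{lemma}\label{watson}
Let $0\le k<k'\le\infty$, let $I$ be a $k$-arc and let $q\in Y$. Then $\Gamma(\{q\}\times I,\cA^k/\cA^{k'})=0$.
\end{lemma}

\begin{proof}
For scalar functions of one variable, this is the Ramis--Sibuya theorem if $k=0$, and the relative Watson lemma of \cite{MR} if $k>0$. By \eqref{components} it remains to treat functions with values in a Banach space $E$. A section extends to a neighbourhood of $I$. Let $v$ be one of its representatives, restricted to a closed subsector. By the scalar case, $\lambda\circ v$ is exponentially small of order $k'$ for each $\lambda\in E^*$. This gives $v=0$ if $k'=\infty$. Otherwise $E^*$ is the union of the closed, convex, symmetric sets
\[
\{\lambda:\ |\lambda(v(\ep))|\le m\exp(-|\ep|^{-k'}/m)\text{ for all }\ep\},\qquad m\ge1 .
\]
By Baire's theorem one of them is a neighbourhood of $0$, which gives the required estimate for $\|v\|$.
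\end{proof}

Fix numbers $0=k_0<k_1<\dots<k_\ell<k_{\ell+1}=\infty$ and a direction $\theta\in\RR$. Let $I_0$ be the $0$-arc and, for $1\le i\le\ell$, let $I_i$ be the $k_i$-arc with midpoint $\theta$.

\begin{definition}\label{def-sum}
A germ $\wh u\in\wh\cO_p$ is \emph{summable} in the direction $\theta$, with levels $k_1,\dots,k_\ell$, if there are sections
\[
u_i\in\Gamma(\{p\}\times I_i,\cA/\cA^{k_{i+1}}),\qquad 0\le i\le\ell,
\]
such that $u_i$ lifts $u_{i-1}|_{I_i}$, where $u_{-1}=\wh u$. The function $u_\ell$ is its \emph{sum}.
\end{definition}

This is the multisummability of \cite{MR}, with estimates which are uniform near $p$. By Lemma \ref{watson} the $u_i$ are unique. Hence they are compatible with differentiation and with substitution into holomorphic functions. In particular, each $u_i$ satisfies every analytic differential equation that $\wh u$ satisfies.

By \cite{MR}, the components of the sum are given by \'Ecalle's acceleration and Laplace integrals. For a single level $k$, and $\wh u^{(l)}=\sum_m u^{(l)}_m(y)\ep^m$, the formula is
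\begin{equation}\label{laplace}
u^{(l)}(y,\ep)=\int_0^\infty e^{-\tau}\phi^{(l)}(y,\ep\tau^{1/k})\,d\tau,\qquad
\phi^{(l)}(y,\zeta)=\sum_m\frac{u_m^{(l)}(y)\,\zeta^m}{\Gamma(1+m/k)},
\end{equation}
where $\phi^{(l)}$ is continued analytically in the direction $\theta$.

\begin{remark}\label{alldirections}
A series which is summable in every direction, with fixed levels, converges. Indeed, the $u_i$ extend to slightly larger arcs, so the sums in nearby directions agree by uniqueness. They form a periodic section of $\cA$. This is a bounded holomorphic function off $Y$, and it extends across $Y$.
\end{remark}

\subsection{Stokes values and a prepared form}
Let $\xi$ be a holomorphic vector field. We consider a system of $N$ equations
\begin{equation}\label{system}
F(x,u,\xi u)=0
\end{equation}
and a formal solution $\wh u\in\wh\cO_p^N$. Here $F$ is holomorphic near $(p,\wh u(p),\xi\wh u(p))$.

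\begin{assumption}\label{assumption}
We assume that
\begin{enumerate}
\item $\xi(f)$ does not vanish identically on any component of $Y$;
\item the Jacobian determinant of $F$ with respect to $\xi u$, evaluated at $\wh u$, is not zero in $\wh\cO_p$.
\end{enumerate}
\end{assumption}

Both $\xi(f)$ and this determinant may vanish at $p$. A scalar equation of order $N$ gives such a system, provided that its derivative with respect to $\xi^Nu$ is not zero at $\wh u$.

Near a point of $Y$ where $\xi(f)\ne0$ we use coordinates $(t,\ep)$ with $\ep=f$ and $\xi(t)=0$. We set $\delta=f\xi/\xi(f)=\ep\partial_\ep$. Let $\cK$ be the field of germs at $p$ of meromorphic functions on a component of $Y$. Expansion in powers of $\ep$ embeds $\wh\cO_p$ into $\cK((\ep))$. So the linearization of \eqref{system} at $\wh u$ is a system $\delta w=\wh Aw$ over $\cK((\ep))$.

By the theorem of Turrittin and Levelt \cite{Le}, there are a positive integer $1/\sigma$ and a gauge transformation $T$ over $\overline\cK((\ep^\sigma))$ which puts $\wh A$ in Jordan form, with diagonal entries in $\overline\cK[\ep^{-\sigma}]$. If the $j$-th entry is constant we set $\kappa_j=0$. Otherwise we write its leading term as $\kappa_jc_j\ep^{-\kappa_j}$. It corresponds to an exponential $\exp(-c_j\ep^{-\kappa_j}+\cdots)$, and we call $c_j$ a \emph{Stokes value of level $\kappa_j$}. The Stokes values of a given level are the roots of a polynomial over $\cK$. From now on $k_1<\dots<k_\ell$ are the positive levels which occur on the various components of $Y$.

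\begin{lemma}\label{prepared}
There is a nowhere dense analytic subset $Z\subset Y$ with the following property. Near any $q\in Y\setminus Z$, a substitution $u=P+\ep^mTw$ turns \eqref{system} into
\begin{equation}\label{G}
G_j(w):=\ep^{\kappa_j}\delta w_j-\lambda_j(t)w_j-\ep^\sigma g_j(t,\ep^\sigma,w)=0,\qquad 1\le j\le N.
\end{equation}
Here $P$, $\lambda_j$ and $g_j$ are holomorphic, and $T^{\pm1}$ are meromorphic in $(t,\ep^\sigma)$ with poles only on $\ep=0$. We have $\lambda_j=\kappa_jc_j$ and $c_j(q)\ne0$ if $\kappa_j>0$, while $\Re\lambda_j(q)<0$ if $\kappa_j=0$.

The series $\wh u$ corresponds to the only formal solution $\wh w$ of \eqref{G} without constant term. If $u$ has expansion $\wh u$, then $w\to0$ and $|G(w)|\le c\,|\ep|^{-c}|F(x,u,\xi u)|$ for some $c$.
\end{lemma}

\begin{proof}
In the Jordan blocks with $\kappa_j=0$, multiply the unknowns by successive powers of $\ep$, so that the entries off the diagonal become divisible by $\ep$. The linearized system then reads $\ep^{\kappa_j}\delta w_j=\lambda_jw_j+O(\ep^\sigma)w$. This form persists if we truncate $T$ at a high order. After that, only finitely many algebraic functions on $Y$ occur in $T$ and in the $\lambda_j$. We put their poles and branch points in $Z$. We add the zeros of $\xi(f)$, of the $c_j$, and of the leading coefficients of $\det T$ and of the determinant in Assumption \ref{assumption}.

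Let $P$ be the truncation of $\wh u$ at order $3m$, and set $W_j=\ep^{\kappa_j}\delta w_j$. Expand $F$ around $P$ by Taylor's formula. The constant term is $O(\ep^{3m-1})$. The linearizations at $P$ and at $\wh u$ agree modulo $\ep^{3m-1}$. The remainder is $\ep^{2m-c}$ times a holomorphic function of $(t,\ep^\sigma,w,W)$, with $c$ independent of $m$. The inverse of the coefficient matrix of $W$ in the linear part has a pole of order at most $m+c$. Multiplying by it, we get for large $m$
\[
W_j-(\lambda_j-m\ep^{\kappa_j})w_j-\ep^\sigma h_j(t,\ep^\sigma,w,W)=0
\]
with $h_j$ holomorphic. We solve for $W$ by the implicit function theorem, and we rename $\lambda_j-m$ as $\lambda_j$ when $\kappa_j=0$. This gives \eqref{G} and the estimate for $G$. Finally, the coefficient of $\ep^{l\sigma}$ in $\wh w_j$ is obtained from the earlier coefficients of $\wh w$ by dividing by $-\lambda_j$ or by $l\sigma-\lambda_j$. So $\wh w$ is unique.
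\end{proof}

\subsection{Test curves}
A \emph{test curve} is the curve $C$ of a system of adapted coordinates such that $C\cap Z\subset\{p\}$ near $p$. Test curves exist: it suffices to choose a $y_1$-axis which is not contained in the projection of $Z$ or in the discriminant locus.

Along each sheet of $C$, each Stokes value is a convergent Puiseux series
\[
c=\gamma\,y_1^{-\omega}(1+o(1)),\qquad\gamma\in\CC^*,\quad\omega\in\QQ .
\]
We list one series for each of the $d_0$ sheets and each index $j$ with $\kappa_j>0$. We call it \emph{escaping} if $\omega>0$, \emph{stationary} if $\omega=0$ and \emph{vanishing} if $\omega<0$. We set
\[
\nu(C)=\sum_{\omega>0}\omega .
\]
A direction $\theta$ is \emph{singular for $C$} if some stationary value of some level $k$ has $\gamma\in e^{\ii k\theta}\RR_{>0}$. There are finitely many such directions modulo $2\pi$.

\section{From one level to the next at a generic point.}\label{s3}

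In this section we fix $q\in Y\setminus Z$ and $0\le k<k'\le\infty$ such that no $\kappa_j$ lies strictly between $k$ and $k'$. All functions depend holomorphically on $t$ near $q$, and all estimates are uniform in $t$.

Let $I$ be a $k$-arc and let $v$ be a section of $(\cA/\cA^k)^N$ over $\{q\}\times I$ with expansion $\wh u$. For $k>0$ and $a>0$, we say that $v$ has \emph{type greater than $a$} if it is represented by finitely many functions whose differences, and whose images under $F$, are $O(\exp(-a'|f|^{-k}))$ for some $a'>a$.

\begin{proposition}\label{step}
The section $v$ lifts to a section of $(\cA/\cA^{k'})^N$ over $\{q\}\times I$ in the following two cases:
\begin{enumerate}
\item $k=0$;
\item $k>0$, $v$ has type greater than $a$, and no Stokes value of level $k$ at $q$ lies on $e^{\ii k\theta}[a,+\infty)$, where $\theta$ is the midpoint of $I$.
\end{enumerate}
\end{proposition}

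Notice that Stokes values are allowed on the initial segment $e^{\ii k\theta}(0,a)$. This is what we shall need at a turning point.

\subsection{Solutions on thin sectors}
Given a direction $\vartheta$, we write $\ep=e^{\ii\vartheta-s}$, and a prime denotes $\partial/\partial s=-\delta$. We use the closed convex domains
\[
\Omega=\{s:\ |\Im s|\le\eta,\ |\arg(s-R)|\le\eta\}.
\]

\begin{lemma}\label{integration}
Let $\Phi(t,s)$ be holomorphic on a half-strip around the positive real axis, with $\Phi'=(\mu(t)+o(1))e^{ms}$ as $\Re s\to+\infty$. Assume that $m>0$ and $\mu(q)\ne0$, or that $m=0$ and $\Re\mu(q)>0$. Take $\eta$ small, and then $t$ close to $q$ and $R$ large. Then the equation
\[
h'-\Phi'h=e^{ms}g
\]
has a solution $h=\cT g$, where $\cT$ is a bounded linear operator on the space of bounded continuous functions on $\Omega$ which are holomorphic in the interior. Its norm is bounded independently of $R$.
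\end{lemma}

\begin{proof}
For $s\in\Omega$ we choose a path $\Gamma_s\subset\Omega$ starting at $s$. If $\Re\mu(q)>0$, it is the horizontal half-line. If $\Re\mu(q)<0$, it is the segment from $s$ to $R$. If $\arg\mu(q)=-\pi/2$, it goes vertically to the upper boundary of $\Omega$ and then follows that boundary to infinity. If $\arg\mu(q)=\pi/2$, we use the lower boundary instead.

In each case the argument of $\mu(q)e^{ms}ds$ stays in a compact subinterval of $(-\pi/2,\pi/2)$. For instance, on the upper boundary in the third case it lies between $-\pi/2+\min(1,m)\eta$ and $-\pi/2+(m+1)\eta$. So $d\Re\Phi\ge c\,|e^{ms}ds|$ along $\Gamma_s$, with $c>0$ independent of $s$, $t$ and $R$. The operator
\[
\cT g(s)=-\int_{\Gamma_s}e^{\Phi(s)-\Phi(s_1)}e^{ms_1}g(s_1)\,ds_1
\]
has norm at most $1/c$. By Cauchy's theorem it gives a holomorphic solution.
\end{proof}

For $k>0$, let $c^*$ be the largest modulus of a Stokes value of level $k$ at $q$, or $0$ if there is none. Let $\cJ$ be the set of germs which are $O(\exp(-A|\ep|^{-k}))$ for some $A>c^*$. For $k=0$, let $\cJ$ be the set of germs which are $O(|\ep|^\sigma)$.

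\begin{lemma}\label{thin}
Consider germs at $(q,\vartheta)$ of holomorphic functions which tend to $0$ with $\ep$.
\begin{enumerate}
\item If $G(V)\in\cJ^N$, there is a solution $w$ of \eqref{G} with $w-V\in\cJ^N$.
\item If two solutions of \eqref{G} are congruent modulo $\cJ$, they are congruent modulo $\cA^{k'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\psi=\sigma s$ if $k=0$. If $k>0$, set $\psi=Ae^{ks}$, with $A>c^*$ close enough to $c^*$ for the given germs of $\cJ$ to be $O(|e^{-\psi}|)$. Conversely, a germ which is $O(|e^{-\psi}|)$ belongs to $\cJ$. Define $\Phi_j$ by $\Phi_j'=\psi'-\lambda_j\ep^{-\kappa_j}$. It satisfies the hypothesis of Lemma \ref{integration}, with $m_j=\max(k,\kappa_j)$ and some $\mu_j$. If $\kappa_j\le k$ then $\Re\mu_j(q)>0$. If $\kappa_j>k$ then $\mu_j=-\lambda_je^{-\ii\kappa_j\vartheta}$.

(1) For $w=V+e^{-\psi}h$, the system \eqref{G} becomes
\[
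h_j'-\Phi_j'h_j=\ep^{-\kappa_j}E_j(h),\qquad
E(h)=e^\psi\Big(G(V)-\ep^\sigma\big(g(V+e^{-\psi}h)-g(V)\big)\Big).
\]
The functions $E(0)$ and $\ep^{-\kappa_j}e^{-m_js}$ are bounded. On a fixed ball, $E$ has Lipschitz constant $O(e^{-\sigma R})$. Lemma \ref{integration} and the contraction principle give a bounded solution $h$ for large $R$.

(2) Suppose first that $\Re\mu_j(q)\ne0$ for all $j$. Write the difference of the two solutions as $e^{-\psi}h$ and restrict it to $s\in[R,+\infty)$. Then $h$ is bounded and
\[
h_j'-\Phi_j'h_j=e^{m_js}(Bh)_j
\]
for a matrix $B=O(e^{-\sigma s})$. The paths $\Gamma_s$ stay on this half-line, and $h=h^0+\cT Bh$, where $\cT$ acts componentwise. Here $h_j^0=0$ if $\Re\mu_j(q)>0$, because $h$ is bounded. For the other indices $h^0_j=h_j(R)e^{\Phi_j(s)-\Phi_j(R)}$, and these indices have $\kappa_j\ge k'$.

If $k'=\infty$ we get $h^0=0$, hence $h=0$. Otherwise, for small $b>0$, the vector $h^0$ is finite for the norm $\sup|h(s)|\exp(be^{k's})$. The operator $\cT$ is bounded for this norm too, independently of $R$. For integration towards $+\infty$ this holds because the weight is increasing. For integration towards $R$ it holds because $\Phi_j+be^{k's}$ satisfies the same estimate as $\Phi_j$. The Neumann series now gives $h=O(\exp(-be^{k's}))$ on the ray.

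Our supposition excludes only a discrete set of directions. So the estimate holds on two rays close to $\vartheta$, one on each side. By the Phragm\'en--Lindel\"of principle it holds between them, with a smaller $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} for $k=0$]
Apply Lemma \ref{thin} to $V=0$. We get solutions on sectors covering a punctured disc in the variable $\ep^\sigma$, with differences in $(\cA^{k'})^N$. By the Ramis--Sibuya theorem they have a common expansion, which must be $\wh w$. So \eqref{system} has a solution with expansion $\wh u$ in every direction. Any two of them in the same direction are congruent modulo $\cA^{k'}$, by Lemma \ref{thin}(2). Their classes form the required periodic section.
\end{proof}

\subsection{Approximate solutions on half-planes}

\begin{proof}[Proof of Proposition \ref{step} for $k>0$]
Multiplying $f$ by a constant, we may assume that $\theta=0$. We shall construct functions which solve \eqref{G} modulo $\cJ$ and then apply Lemma \ref{thin}. To reach the ends of $I$ we need two half-planes, so we introduce a parameter $\rho$ close to $1$ and set
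\[
z=\rho\,\ep^{-k},\qquad\text{so that}\qquad\ep^k\delta=-k\rho\,\partial_z .
\]
Let $\wt G_j=\ep^{k-\kappa_j}G_j$ if $\kappa_j<k$, and $\wt G_j=G_j$ otherwise. Let $w^1,w^2,\dots$ be the transforms of the representatives of $v$, ordered by direction. We fix a compact neighbourhood $Q$ of $(q,1)$ so small that the following holds for $(t,\rho)$ near $Q$.
\begin{itemize}
\item The $w^\alpha$ are defined on fixed open sectors in $z$ which cover the set $|\arg z|\le\pi/2$, for large $|z|$.
\item Their differences and the $\wt G(w^\alpha)$ are $O(e^{-a'|z|})$, for some $a'>a$.
\item We have $c_j(t)\notin\rho\,[a,+\infty)$ whenever $\kappa_j=k$.
\end{itemize}

\emph{Step 1: the linear problem.} Let $\cH_b$ be the space of $\CC^N$-valued holomorphic functions $h(t,\rho,z)$, defined for $(t,\rho)$ near $Q$ and $\Re z>R$ for some $R$, such that $e^{bz}h$ is bounded in the Hardy space $H^2$ of the half-plane. We identify functions which agree on a smaller domain of this kind. The space $\cH_b$ is stable under $\partial_z$, under $\partial_\rho$ and under multiplication by bounded holomorphic matrices. Its elements are $O(|e^{-bz}|)$.

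Consider an operator
\begin{equation}\label{L}
L=\operatorname{diag}(L_j)+B_0+B_1\partial_z,\qquad
L_j=\begin{cases}-k\rho\,\partial_z&\text{if }\kappa_j<k,\\
-k\rho\,\partial_z-\lambda_j&\text{if }\kappa_j=k,\\
-\lambda_j&\text{if }\kappa_j>k,\end{cases}
\end{equation}
where the holomorphic matrices $B_0,B_1$ tend to $0$ uniformly as $\Re z\to+\infty$. We claim that $L$ is bijective on $\cH_b/\cH_{b'}$ for $a\le b<b'$.

By the Paley--Wiener theorem, the Laplace transform identifies the Hilbert space $e^{-bz}H^2/e^{-b'z}H^2$ over $\Re z>R$ with $L^2([b,b'],e^{-2R\zeta}d\zeta)$. This identification is compatible with increasing $R$. The operator $\partial_z$ becomes multiplication by $-\zeta$. So $L_j$ becomes multiplication by $k\rho\zeta$, by $k(\rho\zeta-c_j)$ or by $-\lambda_j$, and these functions do not vanish on $Q\times[b,b']$. The norm of $B_0+B_1\partial_z$ on the quotient is at most $\sup|B_0|+b'\sup|B_1|$, which tends to $0$ as $R\to\infty$. A Neumann series gives an inverse of $L$, holomorphic in $(t,\rho)$. This proves the claim.

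If $V\to0$ uniformly as $\Re z\to+\infty$, the linearization $L_V$ of $\wt G$ at $V$ has the form \eqref{L}. So does $z^{-1}L_Vz$.

\emph{Step 2: approximate solutions.} The functions $e^{az}(w^{\alpha+1}-w^\alpha)$ decay exponentially. Their Cauchy integrals along rays in the overlaps, that is, their Cauchy--Heine transforms, give functions $h^\alpha=O(1/z)$ on slightly smaller sectors with
\[
h^{\alpha+1}-h^\alpha=e^{az}(w^{\alpha+1}-w^\alpha).
\]
Hence the functions $w^\alpha-e^{-az}h^\alpha$ glue to a function $V$ on a half-plane. It tends to $0$, and $\wt G(V)=O(|e^{-az}/z|)$ belongs to $\cH_a$.

Suppose that $\wt G(V)\in\cH_b$ with $b\ge a$. By Step 1 there is $h\in\cH_b$ with $L_Vh+\wt G(V)\in\cH_{2b}$. The nonlinear remainder is $O(|h|^2)$, so $\wt G(V+h)\in\cH_{2b}$. Given any $b>a$, finitely many such corrections produce a function $V$ with
\begin{equation}\label{V}
V=w^\alpha-e^{-az}h^\alpha+h,\qquad h\in\cH_a,\qquad\wt G(V)\in\cH_b .
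\end{equation}

\emph{Step 3: dependence on $\rho$.} The operator $D=\rho\partial_\rho+z\partial_z$ is the derivative with respect to $\log\rho$ at fixed $(t,\ep)$. It kills the $w^\alpha$, so \eqref{V} gives $DV\in z\cH_a$. In the variables $(t,\ep)$ the operator $\wt G$ does not involve $\rho$. Therefore
\[
L_V(DV)=D\wt G(V)\in z\cH_b .
\]
By Step 1, applied to $z^{-1}L_Vz$, we get $DV\in z\cH_b$.

\emph{Step 4: true solutions.} Choose $0<\eta<\pi/4$ such that $(q,e^{\ii\tau})\in Q$ for $|\tau|\le\eta$. Then choose $b$ with $b\sin\eta>c^*$. Let $V_\pm(t,\ep)$ be the functions obtained from $V$ for $\rho=e^{\pm\ii\eta}$. We use $V_+$ on $[0,\pi/2k]$ and $V_-$ on $[-\pi/2k,0]$. In these directions $\Re z\ge|z|\sin\eta$. So $G(V_\pm)\in\cJ^N$, and $V_\pm\equiv w^\alpha$ modulo $\cA^k$. Integrating $DV$ along the arc $\rho=e^{\ii\tau}$, we also find that $V_+-V_-\in\cJ^N$ in the direction $0$.

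By Lemma \ref{thin}(1), near each direction of $I$ there is a solution congruent to $V_\pm$ modulo $\cJ$. By Lemma \ref{thin}(2), these solutions agree modulo $\cA^{k'}$ on the overlaps. Returning to the unknown $u$, we obtain a lift of $v$.
\end{proof}

\section{Summation at a turning point.}\label{s4}

In this section we prove the following theorem.

\begin{theorem}\label{main}
Let $\wh u$ be a formal solution at $p$ of the system \eqref{system}, satisfying Assumption \ref{assumption}. Let $C$ be a test curve with $\nu(C)=0$; any test curve will do if the Stokes values are bounded near $p$. Then $\wh u$ is summable, with levels $k_1,\dots,k_\ell$, in every direction $\theta$ which is not singular for $C$. Its sum is a holomorphic solution of \eqref{system} on a sector at $(p,\theta)$, with expansion $\wh u$.
\end{theorem}

The link between $p$ and the generic points of $Y$ is the next lemma, which involves no differential equation.

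\begin{lemma}\label{cauchy}
Let $0\le k<k'\le\infty$ and let $I$ be a $k$-arc. Let $v$ be a section of $\cA/\cA^k$ over $\{p\}\times I$, and let $r$ be small enough in terms of the domains of its representatives. If $v$ lifts to $\cA/\cA^{k'}$ over $\{q\}\times I$ for each $q\in K_r$, then it lifts to $\cA/\cA^{k'}$ over $\{p\}\times I$.
\end{lemma}

\begin{proof}
A lift over $\{q\}\times I$ is given by finitely many functions, and it remains a lift for points close to $q$. So we can cut the circle $|y_1|=r$ into finitely many closed arcs $\Gamma_\alpha$, and choose a lift $v_\alpha$ above a neighbourhood of each of them, on all the sheets. For $\vartheta\in I$, take representatives of the $v_\alpha$ near $\vartheta$. For $|y_1|<r/2$ and small $y'$ set
\[
w=\sum_{l<d_0}x_n^l\sum_\alpha\frac1{2\pi\ii}\int_{\Gamma_\alpha}\frac{v_\alpha^{(l)}(\zeta,y',f)}{\zeta-y_1}\,d\zeta .
\]
This is a holomorphic function on a sector at $(p,\vartheta)$. The integration takes place at a fixed value of $f$, so it preserves estimates in terms of $f$. Hence a change of representatives changes $w$ by an element of $\cA^{k'}$.

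If we replace all the $v_\alpha$ by one representative of $v$, Cauchy's formula returns that representative. Since $v_\alpha\equiv v$ modulo $\cA^k$, we get $w\equiv v$ modulo $\cA^k$. In particular $w\in\cA$, and the classes of these functions form a lift of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct the sections $u_i$ of Definition \ref{def-sum} by induction. The section $u_0$ is given by Proposition \ref{step}(1) and Lemma \ref{cauchy}.

Suppose that $u_0,\dots,u_{i-1}$ exist, and put $k=k_i$ and $k'=k_{i+1}$. Successive applications of Lemma \ref{watson} give $F(x,u_{i-1},\xi u_{i-1})=0$ in $(\cA/\cA^k)^N$. Since $I_i$ is compact, there are a number $a>0$ and a neighbourhood $U$ of $p$ such that $u_{i-1}|_{I_i}$ has type greater than $a$ at every point of $U\cap Y$.

Only now do we choose the circle. Along $C$, each Stokes value of level $k$ tends either to $0$ or to a point outside the closed ray $e^{\ii k\theta}[0,+\infty)$. So for small $r$ we have $K_r\subset U\setminus Z$, and no Stokes value of level $k$ at a point of $K_r$ lies on $e^{\ii k\theta}[a,+\infty)$. Proposition \ref{step}(2) gives a lift at each point of $K_r$, and Lemma \ref{cauchy} gives $u_i$. Finally, $u_\ell$ solves \eqref{system} by Lemma \ref{watson}.
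\end{proof}

\begin{corollary}\label{convergence}
If all the Stokes values tend to $0$ along one test curve, then $\wh u$ converges. The same holds if there are two test curves with $\nu=0$ and with no common singular direction.
\end{corollary}

\begin{proof}
In both cases $\wh u$ is summable in every direction, and Remark \ref{alldirections} applies.
\end{proof}

For example, every formal solution at the origin of $y_1\ep^2\partial_\ep u=y_2u+\ep g(y,\ep,u)$ converges. Here the Stokes value is $y_2/y_1$, and we can use two general lines.

\begin{corollary}\label{explicit}
Let $k$ be a positive integer and let $\wh u=\sum_m u_m(y)\ep^m$ be a formal solution of an analytic system $\ep^{k+1}\partial_\ep u=H(y,\ep,u)$. Assume that the $u_m$ are holomorphic on a common neighbourhood of $0$, and that the matrix $J(y)=\partial_uH(y,0,u_0(y))$ is invertible for generic $y$. Then $\wh u$ is summable at $y=0$, with level $k$, in every direction $\theta$ such that $J(0)$ has no eigenvalue on $e^{\ii k\theta}\RR_{>0}$. If $J(0)$ is nilpotent, then $\wh u$ converges.
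\end{corollary}

\begin{proof}
The only level is $k$, and the Stokes values are the eigenvalues of $J(y)/k$.
\end{proof}

\begin{remark}
In the situation of \cite{CDG}, the formal gauge transformation to the diagonal model solves a linear system with the single level $1$. Its Stokes values are the differences of the eigenvalues of the leading matrix, so they are bounded. By Theorem \ref{main}, if the coefficients of this transformation are holomorphic across the coalescence locus, then it is summable there. Neither isomonodromy nor a condition on the Stokes matrices is needed.
\end{remark}

\section{Gevrey solutions of holonomic systems.}\label{s5}

Let $\cM$ be a holonomic $\cD$-module near $p$. The space $\wh S=\operatorname{Hom}_\cD(\cM_p,\wh\cO_p)$ of its formal solutions has finite dimension. A formal solution is called summable if the images of a set of generators of $\cM_p$ are summable. By Lemma \ref{watson}, their sums then define a solution of $\cM$.

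\subsection{Solutions at generic points}
We use the structure theorem at generic points, see \cite{Mal} for the formal decomposition and \cite{Sab} for its lift to sectors. Outside a nowhere dense analytic subset of $Y$, the module $\cM[1/f]$ is locally a free $\cO[1/f]$-module. After a ramification, its formal completion is a direct sum of exponential twists of regular connections. On a sector at any such $(q,\vartheta)$ it has a fundamental matrix of solutions
\begin{equation}\label{fundamental}
H\cdot\operatorname{diag}(e^{\varphi_j}),
\end{equation}
where $H^{\pm1}$ are bounded by a power of $1/|\ep|$. Each $\varphi_j$ is either zero, in which case we set $\kappa_j=0$, or a polynomial in $\ep^{-\sigma}$ with leading term $-c_j(t)\ep^{-\kappa_j}$ and $c_j(q)\ne0$. The $c_j$ are the Stokes values of $\cM$. We denote by $e_j$ the columns of \eqref{fundamental}.

Choose $\xi$ as in Assumption \ref{assumption}(1). Over the field of meromorphic germs at $p$, each generator of $\cM_p$ spans a differential module for $\xi$ of finite rank. Since $\wh\cO_p$ is torsion free, the image of this generator under any formal solution satisfies the corresponding linear equation. This equation gives a system \eqref{system} which satisfies Assumption \ref{assumption}, and whose Stokes values are among those of $\cM$.

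We take for $Z$ the union of the exceptional set above and of the sets given by Lemma \ref{prepared} for the generators. The levels, the number $\nu(C)$ and the singular directions now refer to the Stokes values of $\cM$.

On $(Y\setminus Z)\times\RR$ we set $\cS=\mathcal{H}om_\cD(\cM,\cA)$ and $\cS^k=\mathcal{H}om_\cD(\cM,\cA^k)$. Multiplying by $H^{-1}$, we see that the stalk of $\cS^k$ at $(q,\vartheta)$ is spanned by the $e_j$ with
\begin{equation}\label{flat}
\kappa_j>0,\qquad\kappa_j\ge k,\qquad\Re\big(c_j(q)e^{-\ii\kappa_j\vartheta}\big)>0 .
\end{equation}

\begin{lemma}\label{obstruction}
Let $q\in Y\setminus Z$ and $k=k_i$, $k'=k_{i+1}$ with $1\le i\le\ell$.
\begin{enumerate}
\item Over $Y\setminus Z$ we have $\mathcal{H}om_\cD(\cM,\cA/\cA^k)=\cS/\cS^k$.
\item The dimension of $H^1(\{q\}\times I_i,\cS^k/\cS^{k'})$ is the number of indices $j$ with $\kappa_j=k$ and $c_j(q)\in e^{\ii k\theta}\RR_{>0}$.
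\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to prove that $\mathcal{E}xt^1_\cD(\cM,\cA^k)=0$. Since $f$ is invertible on $\cA^k$, this group is computed by a de Rham complex, which splits according to \eqref{fundamental}. So we must show that a closed $1$-form with coefficients in $e^{-\varphi_j}\cA^k$ has a primitive in $e^{-\varphi_j}\cA^k$. Apply Lemma \ref{integration} to $\Phi=\varphi_j+ae^{ks}$, with $a>0$ small. It removes the component along $ds$, and what remains is a closed form in $t$ alone. If this form is not zero, its membership in $e^{-\varphi_j}\cA^k$ forces \eqref{flat}. Then $e^{\varphi_j}\in\cA^k$, and any primitive in $t$ will do.

(2) The sheaf is constructible on $I_i$, and it has no nonzero section by Lemma \ref{watson}. So $\dim H^1$ is the opposite of its Euler characteristic, which depends only on the dimensions of the stalks. By \eqref{flat}, each index with $\kappa_j=k$ contributes the Euler characteristic with compact supports of
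\[
\{\vartheta\in I_i:\ \Re(c_j(q)e^{-\ii k\vartheta})>0\}.
\]
If $c_j(q)\in e^{\ii k\theta}\RR_{>0}$, this set is an open interval and contributes $-1$. Otherwise it is empty or half-open and contributes $0$.
\end{proof}

A solution over $\{q\}\times I_i$ with values in $\cA/\cA^k$ thus has a class in the space of Lemma \ref{obstruction}(2). This class vanishes exactly when the solution lifts to $\cA/\cA^{k'}$. We call its coordinates the \emph{Stokes multipliers} of the solution at $q$.

\subsection{The space of summable solutions}

\begin{theorem}\label{count}
Let $\cM$ be a holonomic $\cD$-module, let $p$ be any point of $Y$ and let $C$ be a test curve. For every $\theta$ outside a set which is finite modulo $2\pi$, the solutions which are summable in the direction $\theta$ form a subspace of $\wh S$ of codimension at most $\nu(C)$. This subspace is defined by the vanishing, level after level, of the $\nu(C)$ Stokes multipliers at the points where an escaping value of level $k$ crosses the ray $e^{\ii k\theta}\RR_{>0}$, on small circles $K_r$.

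If $\nu(C)=0$, every formal solution is summable in every direction which is not singular for $C$.
\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{main}. In general we exclude the singular directions and finitely many others, chosen as follows. Let $c$ be an escaping value and $c'$ a vanishing value of the same level $k$. For suitable positive integers $m,m'$, the product $c^m(c')^{m'}$ has a finite nonzero limit. We exclude the $\theta$ for which $(m+m')k\theta$ is an argument of one of these finitely many limits. For the remaining $\theta$ and for small $r$, the values $c$ and $c'$ never lie on the ray $e^{\ii k\theta}\RR_{>0}$ at the same point of $K_r$.

Let $S_i\subset\wh S$ be the subspace of solutions for which $u_0,\dots,u_i$ exist. These sections depend linearly on the solution, by uniqueness. We have $S_0=\wh S$ by Proposition \ref{step}(1) and Lemma \ref{cauchy}.

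Let $i\ge1$ and $k=k_i$. Since $S_{i-1}$ has finite dimension, we can choose $a$ and $U$ as in the proof of Theorem \ref{main} for all its elements and all the generators at once. Take $r$ so small that on $K_r$ the vanishing values of level $k$ have modulus less than $a$ and the stationary ones are off the ray. We also require that the sections $u_i$ attached to the elements of $S_i$ are defined along $K_r$. Let $\Sigma\subset K_r$ be the set of points at which an escaping value of level $k$ lies on the ray.

The escaping Puiseux series fall into cycles of conjugates. Consider a cycle of length $e$ and exponent $\omega$. As $y_1$ goes $e$ times around the small circle, the argument of $c$ decreases strictly, by $2\pi e\omega$ in total. So $c$ meets the ray exactly $e\omega$ times. Therefore $\Sigma$ is finite, and by Lemma \ref{obstruction}(2) the target of the linear map
\[
S_{i-1}\longrightarrow\bigoplus_{q\in\Sigma}H^1(\{q\}\times I_i,\cS^{k_i}/\cS^{k_{i+1}})
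\]
has dimension $\nu_i$, the sum of the exponents $\omega>0$ of level $k_i$.

The kernel of this map is $S_i$. It clearly contains $S_i$. Conversely, for an element of the kernel, $u_{i-1}$ lifts at the points of $\Sigma$. At the other points of $K_r$, its value on each generator lifts by Proposition \ref{step}(2). Lemma \ref{cauchy} then gives $u_i$. Since $\sum_i\nu_i=\nu(C)$, the theorem follows.
\end{proof}

\begin{remark}
Theorem \ref{main} also covers linear equations with a holomorphic right hand side. So, when $\nu(C)=0$, the solutions of $\cM$ in $\wh\cO_p/\cO_p$, which form the stalk in degree zero of the irregularity complex, are represented by summable series as well.
\end{remark}

\begin{corollary}\label{onelevel}
Assume that $Y$ is smooth, that $\cM$ is $\cO$-coherent outside $Y$, and that $\cM$ has a single level $k$. Then at every point of $Y$ every formal solution is summable in all directions but finitely many modulo $2\pi$. Hence it is the expansion of the solution \eqref{laplace}.
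\end{corollary}

\begin{proof}
We show that the Stokes values are bounded. Take adapted coordinates $(y,\ep)$ with $\ep=f$, and radii $r,r'$ such that $\Gamma=\{|y_1|=r,\ |y'|\le r'\}$ does not meet $Z$. Let $b$ be larger than all the $|c_j|$ on $\Gamma$, and let $q\notin Z$ be a point of the polydisc $|y_1|<r$, $|y'|<r'$. A solution $e_j$ at $(q,\vartheta)$ extends to the product of the closed polydisc and a sector in $\ep$, because $\cM$ has no singularity there. By \eqref{fundamental} it is $O(\exp(b|\ep|^{-k}))$ over $\Gamma$, and by the maximum principle the same bound holds near $q$. Choosing $\vartheta$ with $c_j(q)e^{-\ii k\vartheta}<0$, we get $|c_j(q)|\le b$.
\end{proof}

\subsection{Formal solutions which are not expansions}
Escaping values can prevent the existence of any solution with a given expansion.

\begin{theorem}\label{nolift}
Let $\cM$ be a holonomic $\cD$-module with no stationary Stokes value along some test curve $C$. If $\wh u\in\wh S$ is the expansion of a holomorphic solution on some sector at $p$, then $\wh u$ converges.
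\end{theorem}

\begin{proof}
If there is no level, Corollary \ref{convergence} applies. Otherwise, let $u$ be a solution on a sector at $(p,\theta)$ with expansion $\wh u$. Choose $r$ so small that $u$ is defined along $K_r\times\{\theta\}$ and that the argument of every Stokes value is strictly monotonic along $K_r$. This is possible because every exponent $\omega$ is nonzero.

The solutions on sectors, with no growth condition, form a local system on $K_r\times\RR$. So $u$ extends to a section of it. Let $\Theta$ be the set of $\vartheta$ such that $u$ has expansion $\wh u$ at every point of $K_r\times\{\vartheta\}$. This set is open and contains $\theta$.

Let $\vartheta_1$ be in the closure of $\Theta$ and let $q\in K_r$. Near $(q,\vartheta_1)$ there is a solution $u_*$ with expansion $\wh u$, by Lemma \ref{obstruction}(1) applied to $u_0$. Write $u-u_*=\sum_j\gamma_je_j$ and suppose that $\gamma_j\ne0$. By \eqref{flat}, we have $\kappa_j>0$ and
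\[
\Re\big(c_j(q')e^{-\ii\kappa_j\vartheta}\big)>0
\]
for all $q'$ in a fixed arc of $K_r$ around $q$ and all $\vartheta\in\Theta$ close to $\vartheta_1$. So this real part is nonnegative on the whole arc for $\vartheta=\vartheta_1$. It cannot vanish at $q$, since by monotonicity of $\arg c_j$ it would change sign there. Hence $u-u_*\in\cS^0$ at $(q,\vartheta_1)$. This shows that $\Theta$ is closed, so $\Theta=\RR$.

Now the difference between $u$ and its translate by $2\pi$ is a section of $\cS^0=\cS^{k_1}$ over $\{q\}\times\RR$. It vanishes by Lemma \ref{watson}. So $u$ is single valued and bounded near $K_r$, and $\wh u$ converges there. Lemma \ref{cauchy}, with $k=0$ and $k'=\infty$, shows that $\wh u$ converges at $p$.
\end{proof}

\section{Application to hypergeometric integrals.}\label{s6}

\subsection{Systems with one slope}
Let $B=(b(1),\dots,b(n))$ be an integer $d\times n$ matrix whose columns generate $\ZZ^d$, and assume that its first $d$ columns are linearly independent. Let $a(j)\in\QQ^d$ be the vector of coordinates of $b(j)$ in this basis, and let $|a(j)|$ be the sum of these coordinates. The assumption of \cite{CFG} is that $a(j)$ has positive coordinates for $j>d$, that $|a(j)|<1$ for $d<j<n$, and that $a:=a(n)$ satisfies $|a|>1$. For $\gamma\in\CC^d$, the hypergeometric system $M_B(\gamma)$ is defined by the Euler operators $\sum_jb(j)x_j\partial_j-\gamma$ and the toric operators $\partial^v-\partial^{v'}$ with $Bv=Bv'$. We take $f=x_n$.

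\begin{corollary}\label{gkz}
For every $\gamma\in\CC^d$ and every point $p$ of $\{x_n=0\}$, all the formal solutions of $M_B(\gamma)$ at $p$ are summable, with the single level $1/(|a|-1)$, in all directions but finitely many modulo $2\pi$. They converge if $x_1\cdots x_d$ vanishes at $p$.
\end{corollary}

\begin{proof}
Let $c$ be a Stokes value, of level $k$. At a generic point there is a nonzero formal solution $e^\varphi x_n^\alpha\wh v$, where $\varphi=-cx_n^{-k}+\cdots$ and $\wh v$ is a Puiseux series in $x_n$. Let $\eta_j$ be the coefficient of $x_n^{-k}$ in $x_j\partial_j\varphi$, so that $\eta_n=kc$. The Euler operators give $\sum_j\eta_ja(j)=0$.

Let $e$ be a common denominator of the $a(j)$, and compare leading terms in the toric equations $\partial_j^eu=\prod_{i\le d}\partial_i^{ea(j)_i}u$. For $d<j<n$ we get $\eta_j=0$, because $|a(j)|<1$. Hence $\eta_i=-kca_i$ for $i\le d$. For $j=n$ we then get
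\[
k+1=k|a|,\qquad(kc)^{e(|a|-1)}=\prod_{i\le d}(-x_i/a_i)^{ea_i}.
\]
So $c$ is locally bounded, and it tends to $0$ where $x_1\cdots x_d=0$. We conclude by Theorem \ref{count} and Corollary \ref{convergence}.
\end{proof}

The sum is the Laplace integral \eqref{laplace}, also for resonant and rank-jumping parameters. For non resonant $\gamma$, every holomorphic solution at a nondegenerate point is an integral over a rapid decay cycle \cite{ET}, so the sum has this form too.

\subsection{A system with two slopes}
Let $\alpha>0$ and $P=-\tau-y\ep\tau^2-\ep^3\tau^3$. The integral $\int_0^\infty\tau^{\alpha-1}e^P\,d\tau$ is the hypergeometric integral of the matrix $(1\ 2\ 3)$, evaluated at $x=(-1,-y\ep,-\ep^3)$. Termwise integration gives the series
\begin{equation}\label{example}
\wh u=\sum_{i,j\ge0}(-1)^{i+j}\frac{\Gamma(\alpha+2i+3j)}{i!\,j!}\,y^i\ep^{i+3j}\ \in\ \CC[y][[\ep]].
\end{equation}
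The quotient of $\cO[1/\ep][\tau]\,\tau^\alpha e^P$ by the image of $\tau\partial_\tau$ is a flat connection. It is free of rank $3$ over $\cO[1/\ep]$, because the leading coefficient of $P$ is $-\ep^3$. Let $\cM$ be the $\cD$-submodule generated by the class of $\tau^\alpha e^P$. It is holonomic, it is $\cO$-coherent outside $Y=\{\ep=0\}$, and $\wh u$ is a formal solution of it.

\begin{theorem}\label{counterexample}
At every point of $Y$ with $y\ne0$, the series \eqref{example} is summable in all directions but finitely many modulo $2\pi$. At the origin it is not the expansion of a solution of $\cM$ on any sector. In particular, the bound of Theorem \ref{count} is attained, and Corollary \ref{onelevel} fails for two levels.
\end{theorem}

\begin{proof}
The substitutions $\tau=\tau_1/\ep$ and $\tau=\tau_2/\ep^2$ give
\[
P=-\ep^{-1}(\tau_1+y\tau_1^2+\ep\tau_1^3)=-\ep^{-3}(\ep\tau_2+y\tau_2^2+\tau_2^3).
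\]
For $y\ne0$ and $\ep=0$, the two polynomials in brackets have nondegenerate critical points at $\tau_1=-1/(2y)$ and at $\tau_2=-2y/3$. The formal saddle point expansions at these points are formal solutions of the connection. Their Stokes values are
\[
c=-\frac1{4y}\quad\text{of level }1,\qquad c=\frac{4y^3}{27}\quad\text{of level }3 .
\]
Together with the exponential factor $0$ of $\wh u$, they account for the rank $3$. So the Stokes values of $\cM$ are among these two.

They are bounded near any point with $y\ne0$, and the first assertion follows from Theorem \ref{count}. At the origin neither is stationary, and $\nu(C)\le1$. The series $\wh u(0,\ep)=\sum_j(-1)^j\Gamma(\alpha+3j)\ep^{3j}/j!$ diverges. Theorem \ref{nolift} gives the second assertion. The summable solutions therefore have codimension at least $1$, so the bound is an equality.
\end{proof}

\noindent\textbf{Conclusion:} For a formal solution with holomorphic coefficients, Stokes values which vanish, collide or ramify never obstruct summation. Only those which tend to infinity can do so, and for a holonomic system Theorem \ref{count} lists the conditions that they impose. When escaping and stationary values occur together, we have determined the summable solutions, but we do not decide which of the other formal solutions are expansions on some thin sector.

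\end{document}
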